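\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\zend}{z_{\mathrm{end}}}
\newcommand{\zplus}{z^{+}_{\mathrm{end}}}
\newcommand{\zrel}{z_{\mathrm{rel}}}
\newcommand{\fas}{\mathsf{fas}}
\newcommand{\fvs}{\mathsf{fvs}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\coll}{\mathsf{c}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\lab}[1]{\langle #1\rangle}

\title{\textbf{Optimal LZ-End Parsing Is Hard to Approximate\\ Within Any Constant Factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, assuming the Unique Games Conjecture, it is NP-hard to approximate the size of the smallest LZ-End parsing within any constant factor. This holds for binary strings and for both standard definitions of LZ-End. Previously, exact optimization was known to be NP-hard over large alphabets, and the greedy parsing was conjectured to be a constant-factor approximation. The proof is an unconditional reduction from the feedback arc set problem. It also shows that a ratio of $o(\log\log n/\log\log\log n)$ on strings of length $n$ would yield a feedback arc set algorithm far beyond the known ones. Over large alphabets, the same construction rules out constant-factor approximation of the smallest collage system and of the best reference for relative Lempel--Ziv compression.
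\end{abstract}

\section{Introduction}

Highly repetitive data, such as genome collections and version histories, are commonly stored in formats derived from LZ77~\cite{LZ77}. For LZ77 itself there is no conflict between speed and the number of phrases, since the greedy parsing is the smallest one. However, it is not known how to access an arbitrary letter of the text quickly in space proportional to this number.

The LZ-End scheme of Kreft and Navarro~\cite{KN} requires every copy to end at an earlier phrase boundary, and this suffices for polylogarithmic access time in linear space~\cite{KS,BG}. Kempa and Kosolobov showed how to compute the greedy LZ-End parsing in compressed space~\cite{KK1} and in linear time~\cite{KK2}. But here the greedy parsing need not be the smallest, so one asks how close to the optimum an efficient parser can get. Bannai et al.~\cite{Bannai} proved that exact optimization is NP-hard over a polynomial alphabet. They asked for a reduction with a small alphabet, and they conjectured that the greedy parsing is within a constant factor of the optimum. The best published ratio that we know of is $O(\log n)$. It comes from grammar compression~\cite{Rytter,Charikar}, and it cannot be improved by comparing with the size of LZ77~\cite{Bille}.

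We show that neither the greedy parser nor any other efficient one has a constant ratio, under a standard hypothesis. Let $\zend$ and $\zplus$ denote the least number of phrases in an LZ-End parsing without and with an explicit last letter in each phrase.

\begin{theorem}\label{thm:main}
Assume the Unique Games Conjecture~\cite{Khot}. For every constant $C$, it is NP-hard to approximate $\zend$, and likewise $\zplus$, within a factor of $C$, even on binary strings.
\end{theorem}

A proof of the conjecture was recently announced~\cite{OpenAI}, and with it Theorem~\ref{thm:main} becomes plain NP-hardness. We keep the hypothesis explicit. It is used only through the hardness of ordering digraphs~\cite{GHMRC}, and our reduction (Theorem~\ref{thm:red}) is unconditional.

Recently, Shibata and Fujie~\cite{SF} showed that the LZ77 size of a sequence of array snapshots depends on their order by a logarithmic factor. Bille et al.~\cite{Bille} used such snapshots to separate LZ-End from LZ77. In both papers the array is updated in bit-reversal order, as in~\cite{PD}, and our construction starts from a many-way version of these snapshots. We add two things. First, we couple many arrays so that finding a good order for their snapshots is hard. Second, we build a text in which an LZ-End parser is free to choose this order. The text consists of prefixes of one self-similar string, a device that was used for grammar lower bounds in~\cite{Charikar,BGGP}.

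\paragraph{Preliminaries.}
We denote by $[i..j]$ and $[i..j)$ the closed and half-open intervals of integers, and by $s[i..j]$ a substring of a string $s$. Logarithms are binary. An \emph{LZ-End parsing} of $s$ is a decomposition $s=f_1f_2\cdots f_z$ into nonempty \emph{phrases} such that each $f_i$ is a single letter or a suffix of $f_1\cdots f_j$ for some $j<i$. The ends of the phrases are \emph{boundaries}, and $\zend(s)$ is the least possible $z$. In the original variant~\cite{KN,KK1}, each $f_i$ is instead a possibly empty suffix of some $f_1\cdots f_j$, $j<i$, followed by one arbitrary letter. The least $z$ in this variant is $\zplus(s)$.

For a directed multigraph $H$ without loops, $\fas(H)$ is the least number of backward arcs in a linear order of its vertices. A \emph{feedback vertex set} of a digraph $G$ is a set of vertices meeting every directed cycle, and $\fvs(G)$ is the least size of such a set.

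The first claim of the next lemma is immediate. For the second (see also~\cite{Bille}), split the last letter off every phrase.

\begin{lemma}\label{lem:easy}
In an LZ-End parsing, the first occurrence of each letter is a phrase by itself. Moreover, $\zend(s)\le 2\zplus(s)$ for every $s$.
\end{lemma}

\section{Basic Observations}

A parsing proceeds from left to right, so it seems to leave no choice of order. We first define a problem on short strings in which the order is free, and then show that LZ-End simulates it.

Fix a number $L$ of \emph{columns} and integers $\sigma_1,\dots,\sigma_L\ge0$, and put $\sigma=\sum_c\sigma_c$. A \emph{row} is a string $R$ of length $L$ with $R[c]\in[0..\sigma_c]$ for all $c$. A \emph{derivation} of length $d$ is a sequence of rows $R_0=0^L,R_1,\dots,R_d$ in which each $R_k$, $k\ge1$, is obtained by a \emph{step}
\[
 R_k=P[1..c{-}1]\;a\;Q[c{+}1..L],\qquad P,Q\in\{R_0,\dots,R_{k-1}\},\quad a\in[0..\sigma_c].
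\]
We call $c$ the column of the step. The derivation is \emph{increasing} if $a>P[c]$ in every step. It is a derivation \emph{of} a set $\RR$ if it contains all rows of $\RR$.

The \emph{label} of a nonzero row $R$ is the letter $\lab{c,R[c]}$, where $c$ is the last column with $R[c]\neq0$. Order the rows lexicographically. Let $X_R$ list, in this order, the labels of all nonzero rows that are at most $R$, and let $X$ list the labels of all nonzero rows. For instance, if $L=\sigma_1=\sigma_2=2$, then
\[
X=\lab{2,1}\lab{2,2}\lab{1,1}\lab{2,1}\lab{2,2}\lab{1,2}\lab{2,1}\lab{2,2}.
\]
For a set of rows $\RR$ and an integer $d$, define
\[
 S(\RR,d)=(X\#)^{d+1}\prod_{R\in\RR}(X_R\#),
\]
where every $\#$ stands for a different new letter. The repeated copies of $X$ cost almost nothing, but they give the parser room to place boundaries in any order it likes.

\begin{lemma}\label{lem:up}
If $\RR$ has an increasing derivation of length at most $d$, then $\zend(S(\RR,d))\le 2\sigma+5d+2|\RR|+1$.
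\end{lemma}
\begin{proof}
Number the copies of $X$ from $0$ to $d$. We have $X=X^{(1)}$, where $X^{(L+1)}$ is empty and
\[
X^{(c)}=X^{(c+1)}\prod_{a=1}^{\sigma_c}\bigl(\lab{c,a}X^{(c+1)}\bigr).
\]
Parse copy $0$ by this recursion: parse the initial $X^{(c+1)}$, then make each $\lab{c,a}$ and each further nonempty $X^{(c+1)}$ a phrase. This gives at most $2\sigma$ phrases. It also puts a boundary at the end of $X$, and at the end of $X_E$ for every row $E=0^{c-1}a0^{L-c}$ with $a\ge1$.

In copy $k\ge1$ we put a boundary at the end of $X_{R_k}$. Let $R_k=P[1..c{-}1]\,a\,Q[c{+}1..L]$ and $R'=P[1..c{-}1]\,a\,0^{L-c}$. Since $a>P[c]$, we have $P<R'\le R_k$. Cut the copy after its prefixes $X_P$, $X_{R'}$ and $X_{R_k}$. Each of the four pieces, if nonempty, is a valid phrase:
\begin{enumerate}
\item The first piece is $X_P$, which ends at a boundary in an earlier copy.
\item The second lists the rows $Y$ with $P<Y\le R'$. They all start with $P[1..c{-}1]$ and have $Y[c..L]$ nonzero, so their labels do not change if we replace the first $c-1$ entries by zeros. Hence the piece is a suffix of $X_E$ for $E=0^{c-1}a0^{L-c}$.
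\item The third lists the rows $Y$ with $R'<Y\le R_k$. They all start with $R'[1..c]$ and have $Y[c{+}1..L]$ nonzero, so their labels do not change if we replace the first $c$ entries by $Q[1..c]$. Hence the piece is a suffix of $X_Q$, which ends at a boundary in an earlier copy.
\item The fourth is a suffix of $X$.
\end{enumerate}
An unused copy of $X$ is one phrase, and so is every nonempty $X_R$ with $R\in\RR$. Adding the letters $\#$ gives the bound.
\end{proof}

\begin{lemma}\label{lem:down}
For every $d$, the set $\RR$ has a derivation of length $\zend(S(\RR,d))$.
\end{lemma}
\begin{proof}
Read the text while maintaining a row, the \emph{state}, which is initially $0^L$. The letter $\lab{c,a}$ changes the state $Y$ to $Y[1..c{-}1]\,a\,0^{L-c}$, and $\#$ resets it to $0^L$. The label of the lexicographic successor of $Y$ turns $Y$ into this successor. So reading $X_R$ from the state $0^L$ leads to the state $R$.

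Let $f_1\cdots f_z$ be an LZ-End parsing, and let $R_k$ be the state after $f_1\cdots f_k$. If $f_k$ is a single letter, then $R_k$ is obtained by one step from $R_{k-1}$ and $R_0$. Otherwise $f_k$ is a suffix of $f_1\cdots f_j$ for some $j<k$, and so it contains no $\#$. Let $c$ be the least column among its letters. Reading $f_k$ does not affect the first $c-1$ entries of the state. The other entries are all overwritten when a letter of column $c$ is read, so their final values depend on $f_k$ alone. Therefore $R_k=R_{k-1}[1..c{-}1]\,R_j[c..L]$, which is one step.

Finally, each $X_R$ with $R\in\RR$ is followed by a new letter. By Lemma~\ref{lem:easy} it ends at a boundary, where the state is $R$.
\end{proof}

The next lemma moves to the binary alphabet and to the variant $\zplus$ at the same time. The explicit letter pushes each boundary one position further than the boundary of its source, and long runs of zeros absorb this drift.

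\begin{lemma}\label{lem:bin}
Let the letters of a nonempty string $S$ be $1,2,3,\dots$ in the order of their first occurrences. For $p\ge1$, put $B=\bigl(\prod_{i=1}^{|S|}0^{p+S[i]}1\bigr)0^p$. Then $\zend(S)\le2\zend(B)$. If $\zend(S)\le p$, then $\zplus(B)\le4p$.
\end{lemma}
\begin{proof}
Take an LZ-End parsing of $B$, and let $k_i$ be the number of ones in its first $i$ phrases. For each $i$ with $k_i>k_{i-1}$, split $S[k_{i-1}{+}1..k_i]$ into its first letter and the rest. Suppose that the rest is nonempty. Then the $i$th phrase of $B$ is a copy ending at some boundary $j<i$. It contains the codes of all letters of the rest, together with the $1$ preceding them, and only zeros follow these codes. So the rest is a suffix of $S[1..k_j]$. This gives an LZ-End parsing of $S$ with at most twice as many phrases.

Now let $S=f_1\cdots f_z$ be an LZ-End parsing with $z\le p$, and let $e_i$ be the position in $B$ of the $1$ that ends the code of $f_i$. We place boundaries at positions $e_i+o_i$, where $o_i\in[1..i]$. Put $o_1=1$, and parse the first $e_1+1=p+3$ letters one by one.

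For $i>1$, the string $B[e_{i-1}{+}2..e_i]$ is a suffix of $B[1..e_j]$ for some $j<i$. This is clear if $f_i$ is a suffix of $f_1\cdots f_j$, which by Lemma~\ref{lem:easy} includes the case of a repeated single letter. If $f_i$ is a new letter $a$, then the string is the code of $a-1$, and we take for $f_j$ the first occurrence of $a-1$. Put $o_i=o_j+1$. Every $1$ in $B$ is followed by at least $p$ zeros, and $o_{i-1}\ge1$. Hence $B[e_{i-1}{+}o_{i-1}{+}1..e_i{+}o_i]$ is a suffix of $B[1..e_j{+}o_j]$ followed by one letter, as required.

The remaining zeros are parsed one by one. The total is at most $(p+3)+(z-1)+(p-1)\le4p$.
\end{proof}

\section{Sparse Feedback Instances}

We start from the following result. It is stated in~\cite{GHMRC} for weighted digraphs, with the thresholds $\varepsilon$ and $\frac12-\varepsilon$ for any $\varepsilon>0$. Rounding the weights and using parallel arcs gives the form below.

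\begin{lemma}[see \cite{GHMRC}]\label{lem:mas}
Assume the Unique Games Conjecture. For every constant $K>3$, given a directed multigraph $H$ with $m$ arcs and no loops, it is NP-hard to distinguish $\fas(H)\le m/K$ from $\fas(H)\ge m/3$.
\end{lemma}

Our rows have to be short, so we need bounded degrees. We obtain them with expanders, in the spirit of~\cite{PY}. We use the following standard fact (see~\cite[Ch.~21]{AB}). There is a constant $D$ such that, for every $r$, one can build in polynomial time a $D$-regular multigraph on $[1..r]$ whose nontrivial normalized eigenvalues are below $1/64$ in absolute value. By the expander mixing lemma, any two sets of at least $r/64$ vertices in it are joined by an edge.

\begin{lemma}\label{lem:sparse}
There is an absolute constant $\chi\ge2$ with the following property. Given a directed multigraph $H$ with $m$ arcs and no loops, one can build in polynomial time a loopless digraph $G$ on $m$ vertices and a coloring $\col$ of its vertices by $[1..\chi]$ such that
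\[
\fas(H)-m/16\le\fvs(G)\le\fas(H),
\]
and every vertex and its in-neighbors have pairwise different colors.
\end{lemma}
\begin{proof}
Delete the isolated vertices of $H$. The vertices of $G$ are the arcs of $H$. A vertex $v$ of $H$ with $a$ incoming and $b$ outgoing arcs is \emph{balanced} if $a\le32b$ and $b\le32a$. For such $v$, put $r=\max\{a,b\}$, and map $[1..r]$ as evenly as possible onto the incoming arcs by a map $\alpha$ and onto the outgoing arcs by a map $\beta$. For each edge $\{i,i'\}$ of the expander on $[1..r]$, add to $G$ the arcs $\alpha(i)\to\beta(i')$ and $\alpha(i')\to\beta(i)$.

A set of at least $a/32$ incoming arcs has at least $\frac{a}{32}\lfloor r/a\rfloor\ge r/64$ preimages, and similarly for outgoing arcs. So $G$ has an arc from any set of at least $a/32$ incoming arcs of $v$ to any set of at least $b/32$ outgoing arcs of $v$. All in-degrees and out-degrees in $G$ are at most $32D$, so a greedy coloring with $\chi=(64D)^2+1$ colors has the required property.

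A cycle of $G$ is a closed walk in $H$, and so it contains a backward arc of any order. Hence $\fvs(G)\le\fas(H)$.

Conversely, let $\Phi$ be a feedback vertex set of $G$, and let $\tau$ number the vertices of $G-\Phi$ topologically by integers in $[1..m]$. From now on we ignore the arcs of $H$ that are in $\Phi$, although $a$ and $b$ keep their meaning. We assign a number $\theta(v)$ to each vertex $v$ of $H$. An incoming arc $e$ is \emph{bad at $v$} if $\tau(e)>\theta(v)$, and an outgoing arc $e$ is bad at $v$ if $\tau(e)\le\theta(v)$.

If $a>32b$, put $\theta(v)=m$. If $b>32a$, put $\theta(v)=0$. If $v$ is balanced, let $\theta(v)$ be the least nonnegative integer for which fewer than $a/32$ incoming arcs are bad. Then fewer than $b/32$ outgoing arcs are bad. This is trivial if $\theta(v)=0$. Otherwise at least $a/32$ incoming arcs have $\tau\ge\theta(v)$, and $G$ has no arc from any of them to a bad outgoing arc.

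In all three cases at most $(a+b)/32$ arcs are bad at $v$, which sums to at most $m/16$. Every other arc $e=(u,v)$ outside $\Phi$ has $\theta(u)<\tau(e)\le\theta(v)$. Sorting the vertices by $\theta$ gives $\fas(H)\le|\Phi|+m/16$.
\end{proof}

\section{Reduction}

Let $G$ and $\col$ be as in Lemma~\ref{lem:sparse}, let $V$ be the vertex set of $G$, and put $m=|V|$ and $\varphi=\fvs(G)$. Fix $K\ge2$. We build a set of rows $\RR$ and a number $N$ such that the shortest derivation of $\RR$ has length $\Theta(N(1+K\varphi/m))$, and an increasing derivation attains this bound.

The columns are grouped into nested windows of $K$ levels. One step can create a new content in all windows around its column at once, and a short derivation has to do so most of the time. But the rows of a vertex also display samples from the rows of its in-neighbors. Along a cycle of $G$, some vertex must therefore be sampled before its own rows are derived. Its small windows are then no longer new, and its large windows need separate steps. Each level uses its own copy of $G$, so these losses add up.

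\paragraph{Windows.}
Put $w=K\chi$, $W=2w$, $L_0=1$, and $L_j=\chi(WL_{j-1}+1)$ for $j\in[1..K]$. Further, put
\[
L=L_K,\qquad T_j=W^jL,\qquad N=m^KT_K .
\]
The interval $[1..L]$ is the only \emph{window} of level $K$. A window of level $j\ge1$ has length $L_j$ and is divided into $\chi$ \emph{slots}. Each slot consists of $W$ windows of level $j-1$ followed by one more column, its \emph{gate}. Windows of level $0$ are single columns.

Let $x=(x_1,\dots,x_K)\in V^K$. The window of level $K$ is an \emph{$x$-window}. In an $x$-window of level $j\ge1$, the slot number $\col(x_j)$ is the \emph{own slot}, and the $W$ windows of level $j-1$ in it are again $x$-windows. The slots number $\col(u)$, for the arcs $u\to x_j$, are the \emph{import slots}. There are $W^{K-j}$ $x$-windows of level $j$, and they depend only on $x_{j+1},\dots,x_K$. We write $x[j{:}u]$ for $x$ with $x_j$ replaced by $u$.

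\paragraph{Frames.}
Gates hold the letters $0<1<2$. The other columns hold $0$ or pairs $(x,t)\in V^K\times[0..L]$, which are ordered lexicographically and are larger than $0$. For $j\in[0..K]$, $x\in V^K$ and $t\in[0..T_j]$, we define a \emph{frame} $F_j^x(t)$, a string of length $L_j$.

The frame $F_0^x(t)$ is the letter $(x,t)$. For $j\ge1$, write $t=Wq+i$ with $i\in[0..W)$, and put
\[
 A_j^x(t)=\bigl(F_{j-1}^x(q+1)\bigr)^{i}\,\bigl(F_{j-1}^x(q)\bigr)^{W-i},
 \qquad
 \bar t=\begin{cases}Wq&\text{if } i<w,\\ W(q+1)&\text{if } i\ge w.\end{cases}
\]
The frame $F_j^x(t)$ consists of $\chi$ slots, filled as follows:
\begin{itemize}
\item the own slot holds $A_j^x(t)$ followed by the gate letter $1$;
\item for each arc $u\to x_j$, the slot $\col(u)$ holds $A_j^{x[j:u]}(\bar t\,)$ followed by the gate letter $2$;
\item all other slots hold zeros.
\end{itemize}
These slots are distinct by the choice of the coloring. Finally, put
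\[
\RR=\{F_K^x(t): x\in V^K,\ t\in[0..T_K]\}.
\]
In each column we rename the nonzero letters that occur there in $\RR$ to $1,\dots,\sigma_c$, preserving their order. In the proofs we keep the old names.

\begin{lemma}\label{lem:frames}
The following holds for every $j\in[0..K]$.
\begin{enumerate}
\item The frames $F_j^x(t)$ are nonzero, and they are distinct for distinct pairs $(x,t)$.
\item $F_j^x(t)\le F_j^x(t+1)$ in every column.
\item For every $x$-window $J$ of level $j$ and every $t\in[0..T_j]$, some row $F_K^x(t')$ holds $F_j^x(t)$ in $J$.
\end{enumerate}
Moreover, $|\RR|\le2N$ and $\sigma\le4N$.
\end{lemma}
\begin{proof}
Claims 1 and 2 follow by induction on $j$. For claim 1, the gate letter $1$ identifies the own slot. The last of its $W$ frames determines $x$ and $q$, and the number of frames that differ from the last one is $i$. For claim 2, note that $A_j^x(t)$ is nondecreasing in $t$ in every column, and that $\bar t$ is nondecreasing. Claim 3 follows by downward induction, since each of the $W$ frames in $A_j^x(t)$ runs through all $F_{j-1}^x(q)$ as $t$ grows.

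Clearly $|\RR|\le m^K(T_K+1)\le2N$. If $J$ is an $x$-window of level $j$ and $y=x[j{:}u]$, then $J$ is also a $y$-window, and its own slot for $y$ is $\col(u)$. By downward induction, every nonzero content of a window in a row of $\RR$ is therefore a frame $F_j^y(t)$ placed in a $y$-window. In particular, the letter $(y,t)$ occurs in at most $W^K$ columns. Counting the gates as well, we get $\sigma\le m^KW^K(L+1)+2L\le4N$.
\end{proof}

\begin{lemma}\label{lem:yes}
The set $\RR$ has an increasing derivation of length at most $3N(1+K\varphi/m)$.
\end{lemma}
\begin{proof}
For $h\in[0..K]$, let $F^{x,h}(t)$ be the row $F_K^x(t)$ in which the import slots of all $x$-windows of levels above $h$ are filled with zeros. Thus $F^{x,K}(t)=F^x_K(t)$. The \emph{run} $(x,h)$ derives the rows $F^{x,h}(0),\dots,F^{x,h}(T_K)$ in this order. We say that the run is \emph{ready} if, for every $j\in[1..h]$ and every arc $u\to x_j$, some run $(x[j{:}u],h')$ with $h'\ge j-1$ has been completed.

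We first show that a ready run takes at most $3T_K$ increasing steps. Its first row is derived from $0^L$ in at most $L$ steps, by setting the nonzero letters from left to right with $Q=0^L$.

When $F_j^x(t)$ changes to $F_j^x(t+1)$, exactly one frame in the own slot advances by one, and the import slots change only if $t\bmod W=w-1$. So the rest of the run consists of two kinds of changes. There are $T_K$ changes of a single letter $(x,t)$ to $(x,t+1)$. Each is one increasing step in which both $P$ and $Q$ are the current row. In addition, for each level $j\in[1..h]$ there are at most $W^{K-j}T_{j-1}\chi=\chi T_K/W$ changes of an import slot.

Consider a change of the slot $\col(u)$ in an $x$-window $J$ of level $j$. With $y=x[j{:}u]$, it replaces $A_j^y(Wq)$ by $A_j^y(Wq+W)$. Let $P$ be the current row, and let $(y,h')$ be a completed run with $h'\ge j-1$. Since $J$ is a $y$-window with own slot $\col(u)$, Lemma~\ref{lem:frames}(3) gives a row $Q$ of that run that holds $A_j^y(Wq+W)$ in this slot, with the gate letter $1$. Here we use that zeroing the import slots of levels above $j-1$ does not affect this slot.

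Let $c$ be the first column of the slot in which $P$ and $Q$ differ, and let $g$ be the gate. By Lemma~\ref{lem:frames}(1,2), we have $c<g$ and $Q[c]>P[c]$. We derive
\[
 R=P[1..c{-}1]\;Q[c]\;Q[c{+}1..L]\qquad\text{and then}\qquad R[1..g{-}1]\;2\;P[g{+}1..L].
\]
The second step is also increasing, because $R[g]=1$, and its result is $P$ with the slot updated. Altogether the run takes at most $L+T_K+2K\chi T_K/W\le3T_K$ steps.

It remains to schedule the runs. Let $\Phi$ be a feedback vertex set of size $\varphi$, and let $\rho$ number the vertices of $G-\Phi$ topologically by integers in $[1..m]$. We perform the runs $(x,h)$ for which $h=K$ or $x_{h+1}\in\Phi$. There are $m^K(1+K\varphi/m)$ of them, and they produce all of $\RR$. We sort them lexicographically by the keys $(\kappa_K,\dots,\kappa_1)$, where
\[
 \kappa_j(x,h)=\begin{cases}
 0&\text{if } x_j\in\Phi\text{ and } j>h,\\
 \rho(x_j)&\text{if } x_j\notin\Phi,\\
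 m+1&\text{if } x_j\in\Phi\text{ and } j\le h.
 \end{cases}
\]
To see that each run $(x,h)$ is ready at its turn, take $j\in[1..h]$ and $u\to x_j$, and put $y=x[j{:}u]$. Let $h'=j-1$ if $u\in\Phi$, and $h'=h$ otherwise. In both cases $(y,h')$ is one of the performed runs, and $j-1\le h'\le h$. For $i>j$ we have $y_i=x_i$, and hence $\kappa_i(y,h')\le\kappa_i(x,h)$. If $u\in\Phi$, then $\kappa_j(y,h')=0<\kappa_j(x,h)$. If $u\notin\Phi$, then $\kappa_j(y,h')=\rho(u)$, which is less than $\kappa_j(x,h)\in\{\rho(x_j),m+1\}$. So $(y,h')$ precedes $(x,h)$.
\end{proof}

\begin{lemma}\label{lem:no}
Every derivation of $\RR$, increasing or not, has length at least $KN\varphi/(4m)$.
\end{lemma}
\begin{proof}
Fix a derivation $R_0,\dots,R_d$ of $\RR$. For a window $J$ and a nonzero string $F$, the pair $(J,F)$ is \emph{born} at step $k$ if $R_k$ is the first row that holds $F$ in $J$. In this case $J$ contains the column of the step, since otherwise $F$ would be inherited from $P$ or $Q$. If $J$ has level $j\ge1$, we call the pair \emph{minimal} if every window of level $j-1$ inside $J$ has a content in $R_k$ that it already had in an earlier row.

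At most one minimal pair is born at each step. Indeed, two pairs born at the same step have nested windows $J'\subsetneq J$. Then $J'$ lies in one of the windows one level below $J$, and the content of that window is new as well. So the pair with the window $J$ is not minimal. Thus it suffices to count minimal pairs.

Fix a level $j\in[1..K]$, all coordinates of $x$ except $x_j$, an $x$-window $J$ of level $j$, and $q\in[0..T_{j-1})$. The choice of $J$ does not depend on $x_j$. For $v\in V$, put $x^v=x[j{:}v]$, and divide the frames $F_j^{x^v}(Wq+i)$, $i\in[0..W)$, into two \emph{halves}, one with $i<w$ and one with $i\ge w$. The frames of one half agree outside the own slot. By Lemma~\ref{lem:frames}(1,3), all these frames, over all $v$, are born in $J$ at pairwise different steps. Let $\tau(v)$ be the first step by which at least one frame from each half of $v$ has been born in $J$. The numbers $\tau(v)$ are distinct, so the set
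\[
 \Phi=\{u\in V:\ \tau(v)<\tau(u)\text{ for some arc }u\to v\}
\]
meets every cycle of $G$. Hence $|\Phi|\ge\varphi$.

Let $u\in\Phi$, and let $u\to v$ be an arc with $\tau(v)<\tau(u)$. In the slot $\col(u)$, the first half of $v$ holds $A_j^{x^u}(Wq)$ and the second half holds $A_j^{x^u}(Wq+W)$. So, by step $\tau(v)$, each of the $W$ windows of level $j-1$ in this slot of $J$ has held both $F_{j-1}^{x^u}(q)$ and $F_{j-1}^{x^u}(q+1)$.

By the definition of $\tau(u)$, all $w$ frames of one half of $u$ are born in $J$ at step $\tau(u)$ or later, and hence after step $\tau(v)$. Their own slot is $\col(u)$, and its windows hold only the two frames just mentioned. Outside this slot, they all agree with the one among them that is born first. Therefore the other $w-1$ form minimal pairs with $J$.

We have found at least $\varphi(w-1)$ minimal pairs. By Lemma~\ref{lem:frames}(1), different choices of $j$, of the fixed coordinates, of $J$ and of $q$ give different pairs. For each $j$ there are $m^{K-1}W^{K-j}T_{j-1}=N/(mW)$ choices. Since $(w-1)/W\ge1/4$, we obtain $d\ge KN\varphi/(4m)$.
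\end{proof}

\paragraph{The final string.}
We can now combine the lemmas.

\begin{theorem}\label{thm:red}
Given an integer $K\ge2$ and a directed multigraph $H$ with $m\ge2$ arcs and no loops, one can compute in time $m^{2^{O(K\log K)}}$ an integer $N$ and a binary string $B$ of length at least $m$ with the following properties.
\begin{enumerate}
\item If $\fas(H)\le m/K$, then $\zend(B)$ and $\zplus(B)$ are both at most $344N$.
\item If $\fas(H)\ge m/3$, then $\zend(B)$ and $\zplus(B)$ are both at least $KN/64$.
\end{enumerate}
\end{theorem}
\begin{proof}
Build $G$ by Lemma~\ref{lem:sparse}, and then $\RR$ and $N$ as above. Let $S=S(\RR,6N)$, with its letters renamed in the order of their first occurrences. Let $B$ be the string of Lemma~\ref{lem:bin} for $p=43N$.

If $\fas(H)\le m/K$, then $\varphi\le m/K$, and Lemma~\ref{lem:yes} gives an increasing derivation of length at most $6N$. By Lemmas~\ref{lem:up} and~\ref{lem:frames}, we have $\zend(S)\le8N+30N+4N+1\le p$. Lemmas~\ref{lem:bin} and~\ref{lem:easy} now give $\zplus(B)\le172N$ and $\zend(B)\le344N$.

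If $\fas(H)\ge m/3$, then $\varphi\ge m/3-m/16\ge m/4$. By Lemmas~\ref{lem:down} and~\ref{lem:no}, we have $\zend(S)\ge KN/16$. Hence $\zend(B)\ge KN/32$ and $\zplus(B)\ge KN/64$.

Finally, $L\le(2\chi W)^K=2^{O(K\log K)}$, $N=(mW)^KL$, and $|X|<(4N+1)^L$. The string $S$ consists of $O(N)$ prefixes of $X$ with separators, and each of its letters has a code of length $O(N)$. So $B$ can be written down in time $N^{O(L)}=m^{2^{O(K\log K)}}$.
\end{proof}

For constant $K$ the running time is polynomial. Taking $K>344\cdot64\,C$ and applying Lemma~\ref{lem:mas} proves Theorem~\ref{thm:main}.

\section{Further Consequences}

\paragraph{Growing ratios.}
Theorem~\ref{thm:red} also applies when $K$ grows with $m$.

\begin{corollary}\label{cor:grow}
Suppose that $\zend$ or $\zplus$ can be approximated on binary strings of length $n$ within a factor of $o(\log\log n/\log\log\log n)$ in quasi-polynomial time. Then, for $K=\lceil\log\log m/\log\log\log m\rceil$, one can distinguish $\fas(H)\le m/K$ from $\fas(H)\ge m/3$ in quasi-polynomial time.
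\end{corollary}
\begin{proof}
For this $K$ we have $2^{O(K\log K)}=\log^{O(1)}m$. So $B$ is built in quasi-polynomial time, and its length $n$ satisfies $\log\log n=\Theta(\log\log m)$. The assumed ratio is then $o(K)$, which separates the two cases of Theorem~\ref{thm:red} for all large $m$.
\end{proof}

For comparison, the best known approximation ratio for the feedback arc set problem is $O(\log m\log\log m)$~\cite{Seymour,ENSS}. It makes this distinction only for $K=\Omega(\log m\log\log m)$, which is exponentially larger. Corollary~\ref{cor:grow} is a barrier and not a consequence of the Unique Games Conjecture, and we do not prove a matching upper bound.

\paragraph{Collage systems and references.}
A \emph{collage system}~\cite{Kida} is a sequence of rules, each defining a string as a single letter, a concatenation of two earlier strings, a power of an earlier string, or a substring of an earlier string. Let $\coll(U)$ be the least number of rules needed to define $U$. Computing it is NP-hard~\cite{Kawamoto}.

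Let $z(Y)$ be the number of phrases in the LZ77 parsing of $Y$, and let $z(U\mid Y)$ be the least number of single letters and substrings of $Y$ whose concatenation is $U$. The measure $\zrel(U)=\min_Y\bigl(z(Y)+z(U\mid Y)\bigr)$ of~\cite{SF} is the size of relative Lempel--Ziv compression with the best compressed reference.

\begin{corollary}
Assume the Unique Games Conjecture. Over an alphabet of polynomial size, it is NP-hard to approximate $\coll$, and likewise $\zrel$, within any constant factor.
\end{corollary}
\begin{proof}
It is known that $\coll(s)=O(z(s))$ for all $s$~\cite{NOP}. Hence $\coll(U)\le\coll(YU)+1=O(z(Y)+z(U\mid Y))$ for every $Y$, and so $\coll(U)=O(\zrel(U))$.

Write each row $R$ as the string $\lab{1,R[1]}\cdots\lab{L,R[L]}$, and let $U$ be the concatenation of the rows of $\RR$. If $\fas(H)\le m/K$, let $Y$ be the concatenation of all rows of the derivation from Lemma~\ref{lem:yes}. Each step adds at most three phrases, so $z(Y)\le L+18N$. Also $z(U\mid Y)\le2N$. Thus both measures are $O(N)$.

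For the other case, we turn a collage system for $U$ into a derivation of $\RR$ with at most one step per rule. Call a string \emph{aligned} if it is a substring of some row written as above. We maintain that every aligned substring of the strings defined so far is a substring of a derived row.

A single letter needs at most one step, and a substring rule needs none. For a concatenation, all new aligned substrings lie in the maximal aligned substring crossing the junction. Its left part occurs in a derived row $P$ and its right part in a derived row $Q$, so one step suffices. An aligned string repeats no letter, so every aligned substring of a power $Z^r$ occurs in $ZZ$, and one step suffices again.

In the end all rows of $\RR$ are derived. If $\fas(H)\ge m/3$, then Lemma~\ref{lem:no} gives $\coll(U)\ge KN/16$, and so both measures are $\Omega(KN)$. Lemma~\ref{lem:mas} completes the proof.
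\end{proof}

\begin{thebibliography}{99}
\footnotesize
\setlength{\itemsep}{0pt}

\bibitem{AB} S. Arora and B. Barak, \emph{Computational Complexity: A Modern Approach}. Cambridge University Press, 2009.

\bibitem{Bannai} H. Bannai, M. Funakoshi, K. Kurita, Y. Nakashima, K. Seto, and T. Uno, ``Optimal LZ-End parsing is hard,'' in \emph{Proc. CPM}, 2023, pp. 3:1--3:11.

\bibitem{BGGP} P. Bille, T. Gagie, I. L. G{\o}rtz, and N. Prezza, ``A separation between RLSLPs and LZ77,'' \emph{J. Discrete Algorithms}, vol. 50, pp. 36--39, 2018.

\bibitem{Bille} P. Bille, I. L. G{\o}rtz, R. Jessen, J. Li, S. R. Tarnow, and R. Zhou, ``Logarithmic separation between LZ77 and LZ-End and grammar compression,'' arXiv:2610.32818, 2026.

\bibitem{BG} I. Boneh and P. Gawrychowski, ``Random access to LZ-End: Faster and deterministic,'' arXiv:2607.14923, 2026.

\bibitem{Charikar} M. Charikar, E. Lehman, D. Liu, R. Panigrahy, M. Prabhakaran, A. Sahai, and A. Shelat, ``The smallest grammar problem,'' \emph{IEEE Trans. Inf. Theory}, vol. 51, no. 7, pp. 2554--2576, 2005.

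\bibitem{ENSS} G. Even, J. Naor, B. Schieber, and M. Sudan, ``Approximating minimum feedback sets and multicuts in directed graphs,'' \emph{Algorithmica}, vol. 20, no. 2, pp. 151--174, 1998.

\bibitem{GHMRC} V. Guruswami, J. H{\aa}stad, R. Manokaran, P. Raghavendra, and M. Charikar, ``Beating the random ordering is hard: Every ordering CSP is approximation resistant,'' \emph{SIAM J. Comput.}, vol. 40, no. 3, pp. 878--914, 2011.

\bibitem{Kawamoto} A. Kawamoto, T. I, D. K\"oppl, and H. Bannai, ``On the hardness of smallest RLSLPs and collage systems,'' in \emph{Proc. DCC}, 2024, pp. 243--252.

\bibitem{KK1} D. Kempa and D. Kosolobov, ``LZ-End parsing in compressed space,'' in \emph{Proc. DCC}, 2017. arXiv:1611.01769.

\bibitem{KK2} D. Kempa and D. Kosolobov, ``LZ-End parsing in linear time,'' in \emph{Proc. ESA}, 2017.

\bibitem{KS} D. Kempa and B. Saha, ``An upper bound and linear-space queries on the LZ-End parsing,'' in \emph{Proc. SODA}, 2022.

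\bibitem{Khot} S. Khot, ``On the power of unique 2-prover 1-round games,'' in \emph{Proc. STOC}, 2002, pp. 767--775.

\bibitem{Kida} T. Kida, T. Matsumoto, Y. Shibata, M. Takeda, A. Shinohara, and S. Arikawa, ``Collage system: a unifying framework for compressed pattern matching,'' \emph{Theoret. Comput. Sci.}, vol. 298, no. 1, pp. 253--272, 2003.

\bibitem{KN} S. Kreft and G. Navarro, ``On compressing and indexing repetitive sequences,'' \emph{Theoret. Comput. Sci.}, vol. 483, pp. 115--133, 2013.

\bibitem{NOP} G. Navarro, C. Ochoa, and N. Prezza, ``On the approximation ratio of ordered parsings,'' \emph{IEEE Trans. Inf. Theory}, vol. 67, no. 2, pp. 1008--1026, 2021.

\bibitem{OpenAI} OpenAI, ``The Unique Games Theorem,'' preprint, github.com/openai/math, September 2026.

\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, ``Optimization, approximation, and complexity classes,'' \emph{J. Comput. Syst. Sci.}, vol. 43, no. 3, pp. 425--440, 1991.

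\bibitem{PD} M. P\u{a}tra\c{s}cu and E. D. Demaine, ``Logarithmic lower bounds in the cell-probe model,'' \emph{SIAM J. Comput.}, vol. 35, no. 4, pp. 932--963, 2006.

\bibitem{Rytter} W. Rytter, ``Application of Lempel--Ziv factorization to the approximation of grammar-based compression,'' \emph{Theoret. Comput. Sci.}, vol. 302, pp. 211--222, 2003.

\bibitem{Seymour} P. D. Seymour, ``Packing directed circuits fractionally,'' \emph{Combinatorica}, vol. 15, no. 2, pp. 281--288, 1995.

\bibitem{SF} H. Shibata and Y. Fujie, ``Sensitivity and size relationships of the Lempel--Ziv factorization,'' arXiv:2608.03351, 2026.

\bibitem{LZ77} J. Ziv and A. Lempel, ``A universal algorithm for sequential data compression,'' \emph{IEEE Trans. Inf. Theory}, vol. 23, no. 3, pp. 337--343, 1977.

\end{thebibliography}

\end{document}
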